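\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\LARGE Baskets and Riemann--Roch for Weil divisors}\\[0.12in]
{\LARGE on canonical threefolds}\\[0.2in]
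{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that the orbifold Riemann--Roch formula of Buckley and Szendr\H{o}i holds for every $\Q$-Cartier Weil divisor on every projective threefold with canonical singularities, once the singularities are replaced by a basket of cyclic quotient points and curves. The points can be taken to be canonical, except for at most two of type $\frac1{10}(1,1,3)$, and this exception is sharp. As an application, their Hilbert series formula extends to all Calabi--Yau threefolds.
\end{abstract}

\section*{Introduction}

Let $D$ be a $\Q$-Cartier Weil divisor on a normal projective threefold $X$. Buckley and Szendr\H{o}i \cite[Theorem 2.1]{BS} proved an explicit formula
\[
\chi(X,\Oh_X(mD))=\text{cubic polynomial in }m+\sum_Pc_P(m)+\sum_Cs_C(m),
\]
where $P$ runs over cyclic quotient points and $C$ over curves of transverse type~$A$. They require $(X,D)$ to be quasi-smooth. A threefold with canonical singularities is usually far from this: its singular curves have any $ADE$ type, and its worst points are not classified. The purpose of this paper is to show that the same formula still holds, with the sums taken over a basket of virtual singularities.

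The prototype is Reid's theorem \cite[(10.2)]{YPG}, which gives a basket of terminal points when $D$ is locally a multiple of $K_X$. The formulas of Kawasaki \cite{Kawasaki} and To\"en \cite{Toen} apply to orbifolds. Their explicit versions in any dimension, due to Buckley, Reid and Zhou \cite{BRZ} and to Zhou \cite{Zhou}, keep the quasi-smoothness assumption. The closest result for arbitrary Weil divisors on canonical threefolds is that of Jiang and Liu \cite{JL}, who apply Reid's formula to a rounded pullback on a terminalization. Their point terms involve the local classes of that pullback, which have to be found for each multiple of $D$. We obtain a single finite basket that serves for all $m$.

One would expect, as in Reid's theorem, that a canonical threefold has a basket of canonical points. Theorem~\ref{main} proves this for Gorenstein threefolds. In general it proves it up to one exception: at most two points of type $\frac1{10}(1,1,3)$ may be needed. Proposition~\ref{sharp} shows that the expectation is false as it stands, and that the number two cannot be lowered. The source of the exception is the singularity
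\[
(xy+z^2+t^3=0)\big/\tfrac1{10}(3,9,1,4).
\]
Corollary~\ref{cy} gives the resulting Hilbert series of an arbitrary polarized Calabi--Yau threefold.

We follow Reid's strategy of a crepant partial resolution followed by local deformations, but apply it to the stack on which $D$ and $K_X$ become Cartier (compare \cite{AH}). The new difficulty is that many cDV points have no equivariant smoothing. We treat these by identities between their local contributions, and by a classification of weights based on the method of the terminal lemma \cite{MS,YPG}. That classification overlaps with the work of Ishida and Iwashita \cite{II} on canonical cyclic quotients, and of Hayakawa and Takeuchi \cite{HT} on isolated cyclic quotients of hypersurfaces. We do not claim that the individual singularities in it are new.

\section{Definitions and notation}

We work over $\C$. The number $D\cdot c_2(X)$ is computed on a resolution that is minimal over the generic point of each singular curve. We call $(X,D)$ \emph{quasi-smooth} at a point if that point is a cyclic quotient singularity whose local class group is generated by $D$. The symbols ${}_n\bigl(\frac1s(a_1,a_2,a_3)\bigr)$ and ${}_k\bigl(\frac1r(1,-1)\bigr)$ for polarized points and curves are those of \cite{BS}.

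\begin{definition}
A \emph{basket} on $X$ is a finite list, with repetitions allowed, of points and curves of the following kind.

A \emph{point} $P$ is a type ${}_n\bigl(\frac1s(a_1,a_2,a_3)\bigr)$, where $\mu_s$ acts faithfully and every element fixing an axis has determinant one. It is \emph{canonical} if the quotient singularity is, and \emph{Gorenstein} if $s$ divides $a_1+a_2+a_3$. Its contribution is
\[
c_P(m)=\frac1s\sum_{\substack{\ep\in\mu_s\\ \ep^{a_i}\ne1\ \forall i}}
\frac{\ep^{-nm}-1}{(1-\ep^{-a_1})(1-\ep^{-a_2})(1-\ep^{-a_3})}.
\]

A \emph{curve} consists of a type ${}_k\bigl(\frac1r(1,-1)\bigr)$ with $\hcf(k,r)=1$, an effective $1$-cycle $C$ supported on $\Sing X$, and integers $\tau_C\ge1$ and $N_C$. Let $j\in\{0,\dots,r-1\}$ be the residue of $mk$ modulo $r$. The contribution is
\[
s_C(m)=-m\frac{j(r-j)}{2r}\deg D|_C+\frac{j(r-j)}{4r}\deg K_X|_C
+\frac{j(r-j)(r-2j)}{12r^2\tau_C}N_C.
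\]
\end{definition}

These are exactly the contributions of \cite[Theorem 2.1]{BS}. The cycle $C$ may be zero, as happens for a curve on a partial resolution that is contracted in~$X$. A basket is numerical data: we record no incidences between its points and curves, and it is not unique.

\section{The Riemann--Roch formula}

\subsection{The statement}

\begin{theorem}\label{main}
Let $X$ be a normal projective threefold and $D$ a $\Q$-Cartier Weil divisor. Suppose that $X$ has canonical singularities outside a finite, possibly empty, set $\Sigma$ of points at which $(X,D)$ is quasi-smooth. Let $I$ be a positive integer such that $ID$ and $IK_X$ are Cartier. Then there is a basket such that, for all $m\in\Z$,
\begin{equation}\label{RR}
\begin{split}
\chi(X,\Oh_X(mD))={}&\chi(\Oh_X)+\frac1{12}mD(mD-K_X)(2mD-K_X)\\
&+m\frac{D\cdot c_2(X)}{12}+\sum_Pc_P(m)+\sum_Cs_C(m).
\end{split}
\end{equation}
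The basket can be chosen with the following properties.
\begin{enumerate}
\item All the numbers $s$ and $r\tau_C$ divide $I$.
\item Apart from the points of $\Sigma$, every point is canonical, except for at most two of type $\frac1{10}(1,1,3)$.
\item If $X$ is Gorenstein, every point is Gorenstein.
\end{enumerate}
\end{theorem}

\begin{remark}
If $(X,D)$ is quasi-smooth everywhere, the proof returns the actual singularities, so the theorem contains \cite[Theorem 2.1]{BS}. By (1), the exceptional points occur only if $10$ divides $I$.
\end{remark}

\subsection{The outline of the proof}

Let $T=\mathbb G_m^2$, and set
\[
U=\Spec_X\bigoplus_{(m,l)\in\Z^2}\Oh_X(mD+lK_X),\qquad \cX=[U/T].
\]
Locally on $X$, the stack $\cX$ is the quotient of the abelian cover, \'etale in codimension one, that makes $D$ and $K_X$ Cartier. So its stabilizers are killed by $I$, and $U$ is Gorenstein, canonical, and smooth over $\Sigma$. The two standard characters of $T$ give line bundles $L$ and $\omega_{\cX}$, and $L^m$ pushes forward to $\Oh_X(mD)$.

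Take an equivariant projective resolution of $U$ and run a minimal model program over $U$ \cite{BCHM}. Each step is equivariant, since $T$ is connected. We get a crepant projective morphism $U'\to U$, with $U'$ terminal, which is an isomorphism over the smooth locus. Put $\cY=[U'/T]$. Canonical singularities are rational, so
\[
\chi(X,\Oh_X(mD))=\chi(\cY,L^m).
\]
A divisor of $\cY$ with generic stabilizer of order $d>1$ would have discrepancy $1/d-1<0$ over $X\setminus\Sigma$. So there is no such divisor, and the coarse space of $\cY$ is crepant over $X$. Terminal Gorenstein threefold points are smooth or isolated cDV \cite{YPG}. Hence, away from $\Sigma$, the charts $[V/G]$ of $\cY$ are models in the following sense.

\begin{definition}
A \emph{model} $(V,G)$ is a smooth or isolated cDV germ $V=(f=0)\subset\C^4$, together with a finite diagonal group $G$ that multiplies $f$ by a character $e$. We denote a coordinate and its character by the same letter, and put
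\[
\delta=xyzt/e,\qquad H=\ker\delta.
\]
We require that $G$ acts freely in codimension one on $V$, that $V/G$ is canonical, and that $H$ is cyclic.
\end{definition}

Here $\delta$ is the character of $\omega_V$. On $\cY$ the pair $(L,\delta)$ is faithful on $G\subset T$. So $L$ is faithful on $H$, which is therefore cyclic.

Set
\[
u(x)=\frac{1+x}{2(1-x)},\quad p(x)=\frac1{(1-x)(1-x^{-1})},\quad
[x,y,z]=\frac1{(1-x)(1-y)(1-z)}.
\]
Each of these is \emph{defined to be zero} where its denominator vanishes. Note that $u(x^{-1})=-u(x)$. On $\mu_s$, we abbreviate $[\ep^a,\ep^b,\ep^c]$ to $[a,b,c]$.

An element $g\ne1$ of $G$ falls into one of four cases, and we define a number $\lambda_V(g)$ in each. We also put $\lambda_V(1)=0$.
\begin{itemize}
\item[(a)] No coordinate is fixed. Put
\[
\lambda_V=\frac{1-e}{(1-x)(1-y)(1-z)(1-t)}.
\]
\item[(b)] Exactly one coordinate, say $t$, is fixed, and $e(g)=1$. Since the singularity is isolated, $f$ has finite order $o$ on the $t$-axis. Put $\lambda_V=o\,[x,y,z]$.
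\item[(c)] Exactly one coordinate is fixed, and $e(g)\ne1$. The corresponding axis lies in $V$, and $df$ has finite order $o$ along it. The other three eigenvalues are $e(g),\theta,\theta^{-1}$. Put $\lambda_V=o\,u(e)p(\theta)$.
\item[(d)] Two coordinates are fixed. Then $e(g)=1$, the fixed locus in $V$ is a reduced plane curve, and the other eigenvalues are $\theta^{\pm1}$. Put $\lambda_V=0$.
\end{itemize}
In (c) and (d) we used that $V/G$ is Du Val in codimension two. In these two cases $g\in H$.

For a smooth model with coordinates $x,y,z$ on $V$, we have $\lambda_V=[x,y,z]$, and $G$ is cyclic. Indeed, suppose that $G$ contains $(\Z/\ell)^2$ with $\ell$ prime. Each of $x,y,z$ is then trivial on a subgroup of order $\ell$. These subgroups fix curves, so they lie in $H$ and coincide, contradicting faithfulness. Thus smooth models are just canonical cyclic quotient points.

The proof now has two parts. Section~\ref{curves} proves \eqref{RR} with the point terms replaced by Fourier transforms of the functions $\lambda_V$. The remaining sections express each $\lambda_V$ in terms of cyclic quotient points.

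\subsection{The contribution from the curves}\label{curves}

The \emph{contribution} of a function $\xi$ on $G\subset T$ is
\[
\frac1{|G|}\sum_{g\in G}\bigl(L(g)^m-1\bigr)\xi(g).
\]
For $G=\mu_s$ and $L=\ep^n$, the contribution of $[a_1,a_2,a_3]$ is $c_P(m)$. We will use the following standard sums, valid for $0\le j\le r$ and checked by taking differences in $j$:
\begin{equation}\label{sums}
\begin{split}
\frac1r\sum_{\theta\in\mu_r}\theta^jp(\theta)&=\frac{r^2-1}{12r}-\frac{j(r-j)}{2r},\\
\frac1r\sum_{\theta\in\mu_r}\theta^ju(\theta)p(\theta)&=-\frac{j(r-j)(r-2j)}{12r}.
\end{split}
\end{equation}

\begin{proposition}\label{first}
Formula \eqref{RR} holds with one curve for each irreducible curve of $\cY$ with nontrivial generic stabilizer, and with $\sum c_P(m)$ replaced by the sum of the contributions of $\lambda_V$ over the points of $\cY$. The curves satisfy $r\tau_C\mid I$.
\end{proposition}

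\begin{proof}
The quasi-projective variety $U'$ is a local complete intersection with a proper $T$-action. Its cotangent complex is a perfect obstruction theory whose virtual structure sheaf is $\Oh_{U'}$. The virtual Kawasaki formula (\cite{Tonita}; see \cite[\S1]{RS} for quotient stacks) states that
\[
\chi(\cY,L^m)=\sum_{g\in T}\int_{[\cY^g]^{\rm vir}}
\frac{L(g)^m\operatorname{ch}(L^m)\operatorname{td}(T_g)}{\operatorname{ch}_g(\Lambda_{-1}N_g^\vee)}.
\]
Here $\cY^g=[(U')^g/T]$, and $T_g$ and $N_g$ are the fixed and moving parts of the tangent complex. The symbol $\operatorname{ch}_g$ weights each eigenbundle by its eigenvalue.

In case (a) the fixed locus is a reduced point, of virtual dimension $-1$ if $e(g)=1$ and $0$ otherwise. In case (b) it is a point of length $o$. In both cases the term is $L(g)^m\lambda_V(g)/|G|$. In cases (c) and (d) the fixed locus is a reduced curve of the expected dimension, so we may integrate over the normalizations of its components.

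Let $\mathcal C$ be such a normalization, and $C$ the pushforward to $X$ of its coarse curve. The generic stabilizer is $\mu_r$, with conormal characters $\theta^{\pm1}$, and $L=\theta^k$ with $\hcf(k,r)=1$. We multiply degrees on $\mathcal C$ by $r$, so that $\deg L=\deg D|_C$. The cotangent complex pulls back to a sheaf on $\mathcal C$, locally the cokernel of $df\colon\Oh\to\Oh^4$. Let $\Omega_\chi$ be its $\mu_r$-eigensheaves. Their degrees add up to $\deg K_X|_C$. For $\zeta\ne1$ we have
\[
\frac1{1-\zeta\exp v}=\frac1{1-\zeta}\Bigl(1+\bigl(u(\zeta)-\tfrac12\bigr)v+\cdots\Bigr).
\]
So the term of $\mathcal C$ and $g\ne1$ is
\[
\frac1rL(g)^mp(\theta(g))\Bigl(m\deg D|_C-\frac12\deg K_X|_C+\sum_\chi u(\chi(g))\deg\Omega_\chi\Bigr).
\]
The torsion of the cokernel of $df$ has character $e$. It therefore contributes only in case (c), where it gives exactly $L(g)^m\lambda_V(g)/|G|$.

Let $d_\pm$ be the degrees of $\Omega_{\theta^{\pm1}}$ modulo torsion. Let $r\tau_C$ be the least common multiple of the exponents of the stabilizers along the curve, and put
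\[
N_C=r\tau_C(d_--d_+).
\]
If $r=2$, this is zero. Otherwise it is an integer, because the $r\tau_C$-th power of a line bundle on $\mathcal C$ descends to the coarse curve. Now sum over $g$ and subtract the value at $m=0$. By \eqref{sums}, the rest of the term of $\mathcal C$ becomes
\[
s_C(m)+\frac m{12}\Bigl(r-\frac1r\Bigr)\deg D|_C.
\]

The term $g=1$ is the usual cubic polynomial, with $c_2(\cY)$ in place of $c_2(X)$. It remains to check that
\[
D\cdot c_2(X)=D\cdot c_2(\cY)+\sum_C\Bigl(r-\frac1r\Bigr)\deg D|_C.
\]
By linearity we may replace $D$ by a general very ample surface. Its preimage in $\cY$ is a smooth orbifold surface with $A_{r-1}$ points. Passing to the minimal resolution is crepant and raises the orbifold Euler number by $r-1/r$ at each such point. The equality follows by adjunction.
\end{proof}

\subsection{Operations on local contributions}

From now on $G$ is a subgroup of a stabilizer of $\cY$. For a function $\xi$ on $G'\subset G$, let $\Ind\xi$ be $[G:G']\,\xi$, extended by zero. It has the same contribution as $\xi$.

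Let $K\subset H$ have order $r$, and let $\theta$ be a faithful character of $K$. Write $\kappa_{K,\theta}$ for the function $u(\theta)p(\theta)$ on $K$, extended by zero. By \eqref{sums}, the contribution of $\nu\kappa_{K,\theta}$ is $s_C(m)$ with
\[
C=0,\qquad \tau_C=I/r,\qquad N_C=-\nu rI/|G|.
\]
We call $\nu\kappa_{K,\theta}$ a \emph{curve function} if this $N_C$ is an integer. This holds for $\nu\in\Z$ if $G/K$ is cyclic, and for $\nu\in\frac1r\Z$ if $G$ is cyclic.

Let $\Lambda=\Lambda(G)$ be the group generated by the curve functions and by the functions $\Ind[x,y,z]$, where $(x,y,z)$ is a faithful representation of a subgroup of $H$ with $xyz=1$. We write $\equiv$ for congruence modulo $\Lambda$. It is preserved by $\Ind$. If $xyz=1$, then $-[x,y,z]=[x^{-1},y^{-1},z^{-1}]$. Hence \emph{every element of $\Lambda$ has the contribution of a basket of Gorenstein points and curves satisfying Theorem~\ref{main}(1).}

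\begin{lemma}\label{deform}
Let $f'$ be a polynomial of character $e$, and let $V'=(f+\eta f'=0)$ in a small ball, with $\eta$ small. Every point $Q\in V'$, with its stabilizer, is a model, and
\[
\lambda_V\equiv\sum_{Q\in V'/G}\Ind\lambda_{V',Q}.
\]
\end{lemma}

\begin{proof}
Having isolated cDV singularities and acting freely in codimension one are open conditions. Canonicity of the quotient is preserved by \cite{Kaw99}. The right hand side at $g$ is the sum of $\lambda_{V',Q}(g)$ over the points $Q\in V'$ fixed by $g$. It equals $\lambda_V(g)$ trivially in cases (a) and (d), and by conservation of the number of zeros in case (b).

In case (c), let $K$ be the pointwise stabilizer of the axis. Only partial derivatives with respect to coordinates of character $e$ on $K$ can be nonzero on the axis. If there is one such coordinate, the total order of $df$ is again conserved. If there are more, then $e=\theta^{\pm1}$ on $K$, and the difference is an integer multiple of $\kappa_{K,\theta}$.
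\end{proof}

Some identities below fail at elements of order at most six. To control this, put $\zeta_5=\exp(2\pi i/5)$ and
\[
M_3=\frac{\Z}{6\sqrt{-3}},\quad M_4=\frac{\Z}{16\sqrt{-1}},\quad
M_5=\frac{\Z[\zeta_5]}{2(1-\zeta_5)^3},\quad M_6=\frac{\Z}{2\sqrt{-3}}.
\]
By inspection, $M_d$ contains $u(a)$ and $u(a)p(b)$ for $a,b\in\mu_d$, provided $b$ is primitive when $d=6$. It also contains $[a,b,c]$ if $a,b,c$ generate $\mu_d$ and $abc=1$.

Call a function $\xi$ \emph{small} if it is Galois equivariant, satisfies $\xi(g^{-1})=-\xi(g)$, and is supported on elements of $H$ of orders $d\in\{3,4,5,6\}$, with values in $M_d$. We write $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{steps}
Suppose that $G$ is cyclic.
\begin{enumerate}
\item If $G=H$ and $w,z$ generate $\widehat G$, then $(u(w)-u(wz^j))p(z)\in\Lambda$ for all $j\in\Z$. In particular, if $z$ generates $\widehat G$, then $u(\chi)p(z)\in\Lambda$ for all $\chi$.
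\item Small functions lie in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by telescoping from the identity
\[
(u(w)-u(wz))p(z)=[z,w,(wz)^{-1}]-\kappa_{\ker w,z}-\kappa_{\ker wz,z}.
\]
This also shows that these functions take values in $M_d$ at elements of order~$d$.

For (2), recall that $\kappa_{K,\theta}/d$ is a curve function when $|K|=d$. For $d=3,4,6$, the value at a generator of $\kappa$, $\kappa/4$, $\kappa/3$ respectively generates $M_d$. When $d=6$, the values of $\kappa/3$ at elements of order $3$ are those of a curve function on $\mu_3$, so they can be cancelled. For $d=5$, put $\kappa_j=u(\zeta_5^j)p(\zeta_5^j)$. The purely imaginary elements of $M_5$ form $\Z[\varphi]\kappa_1$. Since $\kappa_2=(5\varphi-8)\kappa_1$, they lie in $\frac15(\Z\kappa_1+\Z\kappa_2)$.
\end{proof}

For a singular model $f=xy+h(z,t)$, the definition of $\lambda_V$ gives
\begin{equation}\label{xy}
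\lambda_V=
\begin{cases}
\dfrac{u(x)+u(y)}{(1-z)(1-t)}&\text{if }z\ne1,\ t\ne1,\\[8pt]
\ord h(z,0)\cdot\dfrac{p(x)}{1-t}&\text{if }z=1,\ t\ne1,\\[6pt]
0&\text{if }z=t=1,
\end{cases}
\end{equation}
and symmetrically if $t=1$, $z\ne1$. If $V$ is smooth, \eqref{xy} holds up to curve functions on $\ker x$ and $\ker y$.

\begin{lemma}\label{squares}
Let $\omega$ be a character of order two. Let $x,z,t$ be characters such that $x,z,\omega$ generate $\widehat G$ and $x^2\in\gen{z,t}$. Assume that either $G=H$ and $zt=\omega$, or $\delta=\omega$, $zt=1$ and $\ker z\subset H$. Define
\[
F(x,z,t)=
\begin{cases}
2u(x)p(z)&\text{on }\ker\omega,\\
1/((1-z)(1-t))&\text{off $\ker\omega$, where }z\ne1,\ t\ne1,\\
0&\text{elsewhere.}
\end{cases}
\]
Then $F$ is congruent to a sum of functions induced from smooth models, and $F\in\Lambda$ if $G=H$. A model $x^2+y^2+h(z,t)$ with these characters and $y=x\omega$ has $\lambda_V=F$.
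\end{lemma}

\begin{proof}
The last statement is read off from (a)--(d). Case (c) arises only with $e(g)=-1$, where $u(e)=0$.

By Lemma~\ref{steps}(1) on $\ker\omega$, we have $F(x,z,t)\equiv F(xz,z,t)$. So we may assume that $x^2\in\{1,z,t,zt\}$.

If $x^2=z$, then $F=[x,x\omega,t]$, and similarly if $x^2=t$. If $x\in\{1,\omega\}$, then $F=2[\omega,z,t]$. For any other $x$ with $x^2=1$, the function $F$ is the sum of the functions induced by $[\omega,z,t]$ from $\ker x$ and from $\ker x\omega$. These triples have determinant one on $H$ and age $3/2$ off $H$, so they are smooth models. Finally, if $x^2=zt=\omega$, then $G=H$ and $F=(u(z)+u(t))p(x)$. This lies in $\Lambda$ by Lemma~\ref{steps}(1).
\end{proof}

\subsection{The contribution from a Gorenstein point}

\begin{proposition}\label{gor}
If $G=H$, then $\lambda_V\in\Lambda$.
\end{proposition}

\begin{proof}
This is clear for smooth $V$. If $e=1$, it follows from Lemma~\ref{deform} with $f'=1$. So assume that $V$ is singular and $e\ne1$. By the equivariant splitting lemma and the cDV condition, $f$ has one of the forms
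\[
xy+h(z,t),\qquad x^2+y^2+h(z,t),\qquad x^2+h(y,z,t).
\]
Here $y/x$ has order two in the second form, and $h$ has multiplicity three in the third.

In the first form $t=z^{-1}$ and $xy\in\gen z$, so \eqref{xy} and Lemma~\ref{steps}(1) apply. The second form is covered by Lemma~\ref{squares}. In the third form $x=yzt$, and
\begin{equation}\label{double}
\lambda_V=(1+yzt)[y,z,t]\quad\text{wherever none of $y,z,t$ is $1$}.
\end{equation}
The monomial $yzt$ does not occur in $h$, since that would force $e=1$. Up to renaming, either $h$ contains $y^2z$, or its cubic part is a sum of cubes including $y^3$.

\medskip\noindent\emph{Case 1: $h$ contains $y^2z$.}
Then $z=t^{-2}$ and $x=y/t$. The singularity is isolated, so $y^2$ does not divide $h$, and therefore the character $y^2$ lies in $\gen t$. As a rational function, \eqref{double} equals
\[
\xi(y,t)=u(y)p(t)+\tfrac12\bigl(u(t)-u(t^2)\bigr)
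=\bigl(u(y)+u(t)-2u(t^2)\bigr)p(t).
\]
Where $y=1$ and $t^2\ne1$, we are in case (c) with $o=2$, so $\lambda_V=\xi-u(t)p(t)$ there. Elements with $t^2=1$ have order dividing $4$. Thus $\lambda_V-\xi+\kappa_{\ker y,t}$ is small, and $\lambda_V\equiv\xi$.

If $t$ generates $\widehat G$, then $\xi\in\Lambda$ by Lemma~\ref{steps}(1). Otherwise $t=\tau^2$ for some generator $\tau$, and $y$ is an odd power of $\tau$. The same lemma gives $\xi(y,t)\equiv\xi(\tau^3,\tau^2)$. The latter differs from $[\tau,\tau^3,\tau^{-4}]$ by a small function supported in orders $3$ and $4$.

\medskip\noindent\emph{Case 2: the cubic part is a sum of cubes including $y^3$.}
Put $w=zt$. Then $x=w^3$ and $y=w^2$, so $z,t$ generate $\widehat G$. Since $V$ is cDV, $h$ also contains a second cube, or a monomial $yz^it^j$ with $i+j=3$, or a monomial $z^it^j$ with $i+j\in\{4,5\}$. Hence, up to exchanging $z$ and $t$, we have $z^at^b=1$ with $(a,b)$ in the list
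\[
(1,4),\ (2,3),\ (1,6),\ (2,5),\ (3,4),\ (3,5),\ (4,4),\ (2,6),\ (3,6).
\]
Elements with $z=1$ or $t=1$ therefore have order at most six. At all other elements, including those with $w=\pm1$, the definition gives
\[
\lambda_V=u(z)+u(t)-[z,t,w^{-1}].
\]
The error is small, by the remarks on $M_d$ above. It remains to show that $u(z)+u(t)\in\Lambda$. The identities below are identities of rational functions. On $G$ they can fail only at elements of order at most six, and the errors are again small.

Suppose first that $z^at^b=1$ with $a,b\le6$ coprime. Then $z=\tau^b$ and $t=\tau^{-a}$ for a generator $\tau$. Write $u_j=u(\tau^j)$ and $p_j=p(\tau^j)$. We have
\begin{align*}
u_2-u_1&=(4u_2-2u_1)p_1,\\
u_3-u_1&=(3u_3-u_1)p_1,\\
u_4-u_1&=(2u_4+u_2-u_1)p_1,\\
u_5-u_1&=(u_5+u_1)p_1+(u_5-u_1)p_2-2(u_1-u_{-1})p_2,\\
u_6-u_1&=(u_6+u_3+u_2-u_1)p_1.
\end{align*}
The right hand sides lie in $\Lambda$ by Lemma~\ref{steps}(1). Hence so does $u(z)+u(t)=u_b-u_a$.

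Three cases remain; $1_K$ denotes the indicator function of $K$. For $(4,4)$ we have $w^4=1$ and
\[
u(z)+u(t)=(2+2\cdot1_{\ker w^2})\bigl(u(z)-u(z/w)\bigr)p(w).
\]
For $(2,6)$ we may assume that $\omega=zt^3$ has order two, and then
\[
u(z)+u(t)=\bigl(u(z)-u(zt^2)\bigr)p(t)+F(z,t,\omega/t).
\]
For $(3,6)$ we may assume that $\rho=zt^2$ has order three, and then
\[
u(z)+u(t)=\bigl(u(z)-u(zt^3)\bigr)p(t)+3\cdot1_{\ker\rho}\bigl(u(t)-u(t^2)\bigr)p(t).
\]
These are checked separately for each value of $w$, $\omega$ and $\rho$. Their right hand sides lie in $\Lambda$ by Lemma~\ref{squares} and by Lemma~\ref{steps}(1), applied to $G$ and to the indicated kernels.
\end{proof}

\subsection{The weights of a non-Gorenstein point}\label{weights}

In this section $G\ne H$. Characters take values in $\mathbb R/\Z$ and are written additively. Those of the coordinates are $a_1,\dots,a_4$, so $\delta=\sum a_i-e$. Let $q$ be the order of $\delta$. Write $\{v\}$ for the fractional part of $v$ and $\|v\|$ for its distance to $\Z$. Put $B(v)=\{v\}-\frac12$ for $v\ne0$, and $B(0)=0$. We study the function
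\[
\Phi=\sum_{i=1}^4B(a_i)-B(e)-B(\delta)
\]
on $G$.

\begin{lemma}\label{phi}
We have $\Phi=0$ off $H$ and $|\Phi|\le\frac12$ on $H$. Moreover, let $g\notin H$.
\begin{enumerate}
\item Exactly one $a_i(g)$ vanishes if $e(g)=0$, and none vanishes otherwise.
\item If $e(g)\ne0$, then $f$ contains a monomial of weight $\{e(g)\}$ for the weights $\{a_i(g)\}$. If $V$ is singular, it follows that $\min_i\{a_i(g)\}\le\frac12\{e(g)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be in case (a). Put $w_i=\{a_i(g)\}$, let $w(f)$ be the least weight of a monomial of $f$, and let $A=\sum w_i-w(f)$. Define $w'$ and $A'$ in the same way for $-g$. Since $V/\gen g$ is canonical, Reid's criterion \cite[(4.6)]{YPG} gives $A,A'\ge1$. Now $A+A'=4-w(f)-w'(f)$, so the positive integer $w(f)+w'(f)$ is $1$ or $2$.

If it is $1$, then $e(g)\ne0$, $w(f)=\{e(g)\}$ and $1\le A\le2$. Since $A=\delta(g)$ modulo $1$, the number $\Phi(g)=A-\frac32-B(\delta(g))$ is $0$ off $H$ and $\pm\frac12$ on $H$. If it is $2$, then $A=1$, so $g\in H$, and $\Phi(g)=w(f)-1-B(e(g))\in\{0,\pm\frac12\}$.

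In case (b), smooth $(V,\gen g)$ using Lemma~\ref{deform}. The Reid--Tai criterion shows that the sum $A$ of the three nonzero weights lies in $[1,2]$, and again $\Phi(g)=A-\frac32-B(\delta(g))$. In cases (c) and (d) we have $g\in H$ and $\Phi(g)=0$.
\end{proof}

Let $\mathcal S(G)$ be the group of odd integer-valued functions on $\widehat G$. It is generated by the symbols $[\chi]=1_{\{\chi\}}-1_{\{-\chi\}}$. The arithmetic input to the terminal lemma is that the functions $B(\chi)$ span the odd functions on $G$; see \cite{MS} and \cite[Theorem 3.8]{Celaya}. Equivalently,
\begin{equation}\label{TL}
[\chi]\mapsto B(\chi)\quad\text{is injective on }\mathcal S(G)\otimes\Q.
\end{equation}
For a prime $\ell$, put $S_\ell(v)=\ell B(v)-B(\ell v)$. The operator $[\psi]\mapsto\ell[\psi]-[\ell\psi]$ is invertible over $\Q$, because $[\psi]\mapsto[\ell\psi]$ does not increase the sum of the absolute values of the coefficients.

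\begin{lemma}\label{six}
If $G$ is cyclic, then up to order the six characters $a_1,\dots,a_4,-e,-\delta$ form one of the following lists:
\begin{itemize}
\item[\rm(P)] $\alpha,-\alpha,\beta,-\beta,\gamma,-\gamma$;
\item[\rm(A)] $\chi,\chi+\delta,-2\chi,\beta,-\beta,\delta$, where $q=2$ and $2\chi\notin\{0,\delta\}$;
\item[\rm(B)] $\chi,9\chi,11\chi,\beta,-\beta,\delta$, where $\chi$ has order $14$ and $\delta=7\chi$;
\item[\rm(C)] $\chi,4\chi,7\chi,6\chi,\beta,-\beta$, where $\chi$ has order $9$ and $\delta=\pm3\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
The six characters add up to zero. Let $n\in\mathcal S(G)$ be the sum of their symbols. If $n=0$ we get (P), because $\widehat G$ has at most one element of order two. So assume that $n\ne0$. By \eqref{TL}, $\Phi$ is nonzero somewhere on $H$.

\medskip\noindent\emph{Step 1: a graph.}
Let $\ell$ be a prime dividing $q$, let $\eta\in\gen\delta$ have order $\ell$, and put $H'=\ker\eta$. For $\psi\in\widehat{H'}$ with lift $\chi\in\widehat G$, put
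\[
R_\psi=\sum_{j=0}^{\ell-1}[\chi+j\eta]-[\ell\chi].
\]
The function attached to $R_\psi$ is $S_\ell(\psi)$ on $H'$ and zero elsewhere. Since $\Phi$ vanishes off $H'$, the invertibility above and \eqref{TL} show that $n=R(c)$ for some $c\in\mathcal S(H')\otimes\Q$, where $R([\psi])=R_\psi$.

We claim that $c$ is integral. We have $n(\chi)=c(\chi|_{H'})-c(\chi'|_{H'})$ if $\chi=\ell\chi'$, and $n(\chi)=c(\chi|_{H'})$ if $\chi\notin\ell\widehat G$. Every $\psi$ has a lift $\chi$ of order divisible by $\ell$. The claim follows by descending induction on the $\ell$-part of that order.

So $n=\sum R_\psi$ over a list of $N\ge1$ \emph{nodes} $\psi$. No node has order at most two, and no two nodes are opposite. Call the characters $\chi+j\eta$ the \emph{inputs} of $\psi$, and $\ell\chi$ its \emph{output}. Since $G$ is cyclic, none of these has order at most two, and cancellation can occur only between an output and an input. Cancel as much as possible, and draw an arrow $\psi\to\ell\psi$ for each cancellation. The terms that survive are among our six characters.

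A connected component with $N'$ nodes is either a tree, with $(\ell-1)N'+2$ surviving terms, or has one cycle and $(\ell-1)N'$ surviving terms. We will use the bound
\begin{equation}\label{bound}
\Bigl|\sum_{\text{nodes}}S_\ell(\psi)\Bigr|=|\Phi|\le\tfrac12\quad\text{on }H'.
\end{equation}

\medskip\noindent\emph{Step 2: $\ell$ odd.}
Each component has at least four surviving terms, so the graph is connected. If $\ell\ge5$, there is one node, of order $d\ge3$. Then $|S_\ell(1/d)|\ge(\ell-1)(\frac12-\frac1d)>\frac12$, against \eqref{bound}.

Let $\ell=3$. There are no loops, so the nodes are $\psi,\dots,3^{N-1}\psi$ with $N\le3$. Let $d$ be the order of $\psi$. If $N=2$, then $d\ge5$. If $N=3$, there is a cycle, and $d\in\{8,13,24,26\}$. The odd function $S_3$ equals $-1$ on $(0,\frac13)$, $-\frac12$ at $\frac13$, and $0$ on $(\frac13,\frac23)$. So the sum in \eqref{bound} is at most $-1$ at $\psi=1/d$, unless $N=1$ and $d=3$.

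In that case the surviving terms are $\chi,4\chi,7\chi,6\chi$, with $\chi$ of order $9$. They add up to zero, so the other two characters are opposite. The support of $\Phi$ generates $H'$, so $H=H'$. This is (C).

\medskip\noindent\emph{Step 3: $q=2$.}
Now $H'=H$, at most five terms survive, and $S_2(v)=-\frac12\operatorname{sign}\sin2\pi v$. Cycles have length at least three, so the graph is again connected.

Suppose it is a tree with $N\ge2$. Then $N\le3$, and there are three shapes.
\begin{itemize}
\item For a chain $\psi\to2\psi$, the order $d$ of $\psi$ is at least $5$. Then \eqref{bound} fails at $\psi=1/d$.
\item For a chain $\psi\to2\psi\to4\psi$, we have $d\ge9$, since $d=7$ would allow a further cancellation. Again \eqref{bound} fails at $\psi=1/d$.
\item Otherwise two nodes $\psi$ and $\psi+\omega$, with $\omega$ of order two, point to $2\psi$. The conditions on nodes show that $\psi$ has order $d\ge4$ on $\ker\omega$. Then \eqref{bound} fails at an element of $\ker\omega$ with $\psi=1/d$.
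\end{itemize}
So a tree has $N=1$, and this gives (A).

Suppose there is a cycle of length $l\in\{3,4,5\}$. No two nodes are opposite, so a node $\psi$ of the cycle has order $2^l-1$. Choose $g\in H$ of odd order with $\psi(g)=1/(2^l-1)$. Every node takes at $g$ a value $2^j\psi(g)$. Hence the average of $\Phi$ over $g,2g,\dots,2^{l-1}g$ is $-N(l-2)/2l$. By \eqref{bound}, $N=l=3$, which gives (B).

\medskip\noindent\emph{Step 4: $q$ is not divisible by $4$.}
Otherwise take subgroups $H\subset G_1\subset G_2$, each of index two in the next. Step 1 on $G_2$ gives $n|_{G_1}=\sum(2[\psi]-[2\psi])$. So either all terms of $n|_{G_1}$ have odd order, or those whose order has the largest $2$-part occur with even multiplicity. By Step 3, however, $n|_{G_1}$ is as in (A) or (B), where neither alternative holds.
\end{proof}

\begin{proposition}\label{types}
Suppose that $V$ is singular and $e\notin\{0,a_1,\dots,a_4\}$. Then up to order $(a_1,\dots,a_4;e)$ is one of the following:
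\begin{itemize}
\item[\rm(I)] $(x,x+\delta,z,-z;2x)$ with $q=2$;
\item[\rm(II)] $(-z,-t,z,t;-z-t)$;
\item[\rm(III)] $\frac19(1,4,7,6;3)$;
\item[\rm(IV)] $\frac1{10}(3,9,1,4;2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that $f$ contains a quadratic monomial. We will repeatedly combine Lemma~\ref{phi}(2) with the following observation: if $\|\beta\|\le\frac16$ on a coset of a subgroup $K$, then $\beta$ vanishes on $K$. Suppose first that $G$ is cyclic, and go through Lemma~\ref{six}.

\medskip\noindent\emph{List (P).}
By assumption $-e$ is paired with $-\delta$. So $e=-\delta$, and the coordinates are $\pm\alpha,\pm\beta$. After renaming, the quadratic monomial gives $e=\alpha+\beta$, which is (II), or $e=2\alpha$. In the second case $q=2$ gives (I), so let $q\ge3$.

On the coset where $\alpha=(q+1)/2q$ we have $e=1/q$, and hence $0<\|\beta\|\le1/2q$. Thus $\beta\in\gen\alpha$, and $G$ is generated by an element $g$ with weights $\frac1{2q}(q+1,q-1,1,-1;2)$. Here $q$ is even, because $\alpha$ is faithful. The element $(q+2)g$ has weights $\frac1{2q}(q+2,q-2,q+2,q-2;4)$. By Lemma~\ref{phi}(2), $q=4$, and the weights $\frac18(5,3,1,7;2)$ are of type (II).

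\medskip\noindent\emph{List (A).}
Either $e=2\chi$, which is (I), or by symmetry $e=-\chi$, and the coordinates are $\chi+\delta,-2\chi,\pm\beta$. Let $d$ be the order of $\chi$. If $d=3$ we get (I) again. Otherwise $d\ge5$.

The elements off $H$ with $e=1/d$ form a nonempty coset of $H\cap\ker\chi$. On it the first two weights are $\frac12-\frac1d$ and $\frac2d$, so $0<\|\beta\|\le1/2d$. Hence $\beta\in\gen{\chi,\delta}$, this group has order $2d$, and $d$ is odd. So $G$ is generated by an element $g$ with weights $\frac1{2d}(d-2,4,1,-1;2)$. The element $(d+2)g$ is off $H$ and has weights $\frac1{2d}(d-4,8,d+2,d-2;4)$. Therefore $d=5$, which is (IV).

\medskip\noindent\emph{Lists (B) and (C).}
Let $d$ be the order of $\chi$. Suppose that $-e$ is one of the first three characters; by symmetry $e=-\chi$. The coset where $e=1/d$ is off $H$, and on it $0<\|\beta\|\le1/2d$. Then $\beta\in\gen\chi$ takes values in $\frac1d\Z$, a contradiction. This excludes (B). In (C), it shows that $(a_4,-e,-\delta)$ is a permutation of $(6\chi,\beta,-\beta)$. Since $a_4\ne e$ and $\delta=\pm3\chi$, we get $a_4=-e=6\chi$. This is (III).

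\medskip\noindent\emph{Noncyclic groups.}
Since $H$ and $G/H$ are cyclic, $G[\ell]\cong(\Z/\ell)^2$ for some prime $\ell$, and $H[\ell]$ is one of its lines. At most two of the $a_i$ vanish on $H[\ell]$, so at least two vanish on other lines. By Lemma~\ref{phi}(1), $e$ vanishes on $G[\ell]$, and each of the $\ell$ other lines is the kernel of exactly one $a_i$. The remaining $4-\ell$ coordinates have kernel $H[\ell]$. For $\ell=3$ there is no invariant quadratic monomial. So $\ell=2$, and in suitable coordinates $x,y,z,t$ the group $G[2]$ is generated by
\[
\sigma_1=(0,\tfrac12,\tfrac12,\tfrac12),\qquad \sigma_2=(\tfrac12,0,\tfrac12,\tfrac12).
\]
The element $\sigma_1$ is in case (b), so $f$ contains a power of $x$. This power is even, since $e(\sigma_2)=0$. As $e\ne0$, we get $2x\ne0$.

Comparing $\Phi(g)$ with $\Phi(g+\sigma_1+\sigma_2)$ gives $S_2(x)=-S_2(y)$ where $\delta\ne0$. Translating by $\sigma_1$ gives $S_2(x)=S_2(y)$ where $\delta\ne\frac12$. If $q>2$, then $2x$ vanishes on the elements with $2\delta\ne0$. These generate $G$, a contradiction. So $q=2$ and $G=H\times\gen{\sigma_1}$. On $H$ we have $S_2(x)=S_2(y)$, so $x=y$ there by \eqref{TL}. Hence $y=x+\delta$ and $e=2x+z+t$.

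We have type (I) as soon as $z+t=0$ on $H$. This holds if $f$ contains $x^2$ or $y^2$. The monomial $zt$ would give $2x=0$. So we may assume that $f$ contains $z^2$, whence $z=2x+t$. For $g\in H$, the equation $\Phi(g+\sigma_1)=0$ reads
\[
B(2x)-B(z)+B(2t)-B(t)=0.
\]
By \eqref{TL}, the characters $2x,-z,2t,-t$ of $H$ form two opposite pairs. So either $z+t=0$ on $H$, or the weights on $H$ are $\frac1d(1,1,2,0;4)$ or $\frac1d(1,1,4,2;8)$, where $d=|H|$ is even. The bound $|\Phi|\le\frac12$ gives $d\le4$ in the first of these and $d\le8$ in the second. Since $e\ne0$, only $\frac16(1,1,4,2;2)$ remains, and there $z+t=0$ as well.
\end{proof}

\subsection{The contribution from a non-Gorenstein point}

We return to multiplicative notation. On $\mu_{10}$, let $\lambda_*$ be the function of the germ $xy+z^2+t^3$ with weights (IV). Direct evaluation gives
\begin{equation}\label{values}
\lambda_*(\ep)=
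\begin{cases}
1&\text{if $\ep$ has order $10$},\\
(u(\ep^3)+u(\ep^4))p(\ep)&\text{if $\ep$ has order $5$},\\
3/8&\text{if }\ep=-1.
\end{cases}
\end{equation}

\begin{proposition}\label{local}
For every model, $\lambda_V$ is congruent to a sum of functions induced from smooth models and from copies of $\lambda_*$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and for fixed $|G|$ on the Milnor number. By Proposition~\ref{gor} we may assume that $G\ne H$ and that $V$ is singular. If $e=1$, we smooth $V$ by Lemma~\ref{deform}.

Let $e\ne1$. By Lemma~\ref{phi}(1) no coordinate has trivial character, so all points other than the origin have smaller stabilizers. By Lemma~\ref{deform} and induction, we may therefore add to $f$ small multiples of any monomials of character $e$. This does not increase the Milnor number. If $e$ is the character of a coordinate, we can make $V$ smooth. Otherwise Proposition~\ref{types} applies.

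\medskip\noindent\emph{Type (I).}
We may assume that $f=x^2+y^2+h(z,t)$, and Lemma~\ref{squares} applies.

\medskip\noindent\emph{Type (II).}
We may assume that $f=xy+h(z,t)$, where $h$ contains, with general coefficients, all monomials of character $e$ up to a large degree.

Suppose that $h=h_1h_2$ with semi-invariant nonunit factors. The blowup of the ideal $(x,h_1)$ is small. Its charts are the models
\[
V_1=(xy_1+h_1=0),\qquad V_2=(x_2y+h_2=0),
\]
where $y_1$ and $x_2$ have inverse characters. Both have smaller Milnor number, and \eqref{xy} gives $\lambda_V\equiv\lambda_{V_1}+\lambda_{V_2}$.

Otherwise $G$ permutes the branches of $h=0$ transitively. The Newton polygon then has a single edge, from $z^a$ to $t^b$ with $a,b\ge2$, and all roots of the edge polynomial have the same absolute value. As the coefficients are general, no other monomial of character $e$ lies on or below this edge.

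Multiplication by $zt$ takes the monomials of character $e$ bijectively to the invariant monomials divisible by $zt$. So the triangle with vertices $0$, $(a+1,1)$, $(1,b+1)$ contains no further invariant exponent. Its two nonzero vertices therefore form a basis of the lattice of invariant exponents. Hence $G$ contains the element at which $(z,t)$ has weights
\[
\frac{(2b,2a)}{ab+a+b}.
\]
If $ab>a+b$, this element is off $H$ and gives every monomial of $f$ weight greater than $1$, contradicting Lemma~\ref{phi}. So $a=b=2$, and the weights are $\frac18(7,3,1,5;2)$. Then $\lambda_V$ equals $(1-\ep^2)/2$, $\frac12$, $0$ at elements of order $8$, $4$, $2$. Comparing values, we find
\[
\lambda_V=[1,5,6]+[3,6,7]+\Ind_{\mu_4}[1,2,3].
\]
All three points are canonical by the Reid--Tai criterion.

\medskip\noindent\emph{Type (III).}
The quadratic monomial is $t^2$. So $\lambda_V$ equals $1/(1-\ep^6)$ in order $9$ and $2[1,1,1]$ in order $3$. Thus
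\[
\lambda_V=[2,5,8]+\Ind_{\mu_3}[1,1,1],
\]
and both points are canonical.

\medskip\noindent\emph{Type (IV).}
We may assume that $f$ contains $t^3$, and then $\lambda_V=\lambda_*$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from Proposition~\ref{first}. The points of $\Sigma$ enter the basket as they are. If $X$ is Gorenstein, then $G=H$ at every point of $\cY$, and Proposition~\ref{gor} finishes the proof. In general, Proposition~\ref{local} leaves only finitely many copies of $\lambda_*$ to consider. At each of them $L$ is faithful on $H=\mu_5$, so it has order $5$ or $10$.

Suppose that $L$ has order $5$, so that $L(-\ep)=L(\ep)$. By \eqref{values}, $\lambda_*$ has the same contribution as the function equal to $1+\lambda_*$ on elements of order $5$ and zero elsewhere. At such elements $p(\ep)+p(\ep^2)=1$, and so
\[
\Ind_{\mu_5}\bigl([1,4,1]+[2,3,1]\bigr)=1+2u(\ep).
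\]
The difference $\lambda_*-2u(\ep)$ on $\mu_5$ is small. So this copy can be replaced by canonical points and curves.

At the other copies, identify $G$ with $\mu_{10}$ by means of $L$. We have $p(\ep)+p(\ep^3)=3$ in order $10$. So by \eqref{values}, the sum of any three copies differs by a small function from
\[
2[1,5,9]+2[3,5,7]+\Ind_{\mu_2}[1,1,1].
\]
These points are canonical, so we are left with at most two copies. For each of them we use the identity
\begin{equation}\label{last}
\lambda_*=2[1,5,9]+[1,1,3]-2\kappa_{\mu_5,\ep}.
\end{equation}
At $\ep=\exp(\pi i/5)$ it reads $1=\varphi^2-\varphi$. It is clear at $\ep=-1$, and in order $5$ it follows from $[1,1,3]=(u(\ep)+u(\ep^3))p(\ep)$. This proves (2). Property (1) holds because every point comes from a cyclic subgroup of a stabilizer, and every added curve comes from a curve function.
\end{proof}

\section{Applications and examples}

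\subsection{The Hilbert series}

Let $X$ have canonical singularities. If $mD-K_X$ is nef and big, then \eqref{RR} computes $h^0(X,\Oh_X(mD))$, by Kawamata--Viehweg vanishing. This covers all $m\ge1$ when $D$ is ample and $-K_X$ is nef. In particular, the quasi-smoothness assumption can be dropped from the Calabi--Yau formulas of \cite[\S3.1]{BS}.

\begin{corollary}\label{cy}
Let $X$ be a projective threefold with canonical singularities and $K_X\sim0$, and let $D$ be an ample $\Q$-Cartier Weil divisor. There is a basket of Gorenstein points and curves, with all $s$ and $r\tau_C$ dividing the Cartier index of $D$, such that
\begin{align*}
\sum_{m\ge0}h^0(X,\Oh_X(mD))t^m={}&1+\frac{D^3}6\cdot\frac{t+4t^2+t^3}{(1-t)^4}
+\frac{D\cdot c_2(X)}{12}\cdot\frac t{(1-t)^2}\\
&+\sum_P\frac{\sum_{m=1}^{s-1}c_P(m)t^m}{1-t^s}+\sum_C\sum_{m\ge1}s_C(m)t^m.
\end{align*}
\end{corollary}

\begin{proof}
Serre duality gives $\chi(\Oh_X)=0$. Now sum \eqref{RR} over $m\ge1$, using Theorem~\ref{main}(1) and (3).
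\end{proof}

\begin{remark}
On a canonical threefold $D$ need not be $\Q$-Cartier. By \cite{Kaw88} there is a small projective morphism $X'\to X$ on which the strict transform $D'$ is $\Q$-Cartier and relatively ample. Relative vanishing gives $\chi(X,\Oh_X(mD))=\chi(X',\Oh_{X'}(mD'))$ for $m\ge0$. So \eqref{RR} holds for every Weil divisor and all $m\ge0$, with the intersection numbers and the basket taken on $X'$.
\end{remark}

\subsection{Examples}

\begin{example}\label{germ}
The singularity $(xy+z^2+t^3=0)/\frac1{10}(3,9,1,4)$ is canonical. It is isolated, and the equation is nondegenerate for its Newton polyhedron. Using a toric embedded resolution, it therefore suffices to check that
\[
A(w)=w_x+w_y+w_z+w_t-w(f)\ge1
\]
for all positive $w\in\Z^4+\frac j{10}(3,9,1,4)$. We have $A(w)\ge w_z+w_t>0$ and $A(w)\in\frac j2+\Z$. So the inequality could fail only if $A(w)=w_z+w_t=\frac12$. Then $(w_z,w_t)$ is $\frac1{10}(1,4)$ or $\frac1{10}(3,2)$. In both cases $w(f)\le2w_z<1<w_x+w_y$, so in fact $A(w)>\frac12$.
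\end{example}

\begin{example}\label{global}
Let $X_1$ be a general hypersurface of degree $72$ in $\mathbb P(1,3,4,9,10)$, and let $D=\Oh(1)$. By Bertini's theorem it is quasi-smooth away from the last vertex, where it has the singularity of Example~\ref{germ}. Its other singularities are eight points $\frac13(1,1,1)$ and three points $\frac12(1,1,1)$.

By \eqref{last}, the last vertex is replaced in the basket by two points ${}_9\bigl(\frac1{10}(1,5,9)\bigr)$, one point ${}_9\bigl(\frac1{10}(1,1,3)\bigr)$, and a curve ${}_4\bigl(\frac15(1,-1)\bigr)$ with $C=0$, $\tau_C=2$ and $N_C=10$. Here $D^3=\frac1{15}$, $K=45D$ and $D\cdot c_2=\frac{1167}5$. So \eqref{RR} gives
\[
\chi(\Oh(D))-\chi(\Oh)=\frac{473}{45}+\frac{389}{20}+\frac89-\frac38-\frac14-\frac1{40}-\frac15=30.
\]
This agrees with the value $h^0(45D)-h^0(44D)=30$ found by counting monomials.

Let $X_2\to X_1$ be the double cover branched along a general member of $|360D|$, polarized by the pullback of $D$. It has two copies of each singular point of $X_1$, and no others.
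\end{example}

\begin{proposition}\label{sharp}
Let $\nu\in\{1,2\}$. Suppose that \eqref{RR} holds on $X_\nu$ for a basket whose points are canonical or of type $\frac1{10}(1,1,3)$. Then at least $\nu$ of them are of type $\frac1{10}(1,1,3)$. In particular, $X_1$ has no basket of canonical points.
\end{proposition}

\begin{proof}
The singularities are isolated, so every curve has $C=0$, and $s_C(m)$ is odd in $m$. The even part of $\sum c_P(m)$ is therefore determined by $(X_\nu,D)$. Hence so are its Fourier coefficients
\[
\gamma(\zeta)=\sum_P\frac1s\sum_{\substack{\ep\in\mu_s\\ \ep^n=\zeta}}\operatorname{Re}\,[a_1,a_2,a_3](\ep),\qquad \zeta\ne1.
\]
By Proposition~\ref{first} and \eqref{values}, $\gamma(\zeta)=\nu/10$ if $\zeta$ has order $10$, and $\gamma(\zeta)=0$ if its order is neither $2$ nor $10$.

At a canonical point, the real part is zero on $H$. Off $H$ the three weights $w_i\in(0,1)$ have sum $A\in(1,2)$, and the real part is
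\[
\frac{-\sin\pi A}{8\prod\sin\pi w_i}>0.
\]
For $\frac1{10}(1,1,3)$, the real part is zero in order $5$, and takes the values $-\varphi$ and $\varphi^{-1}$ in order $10$.

Suppose that there is at most one point of this type. The character $L=\ep^n$ cannot have order $5$ there, since $\gamma$ would then be positive at some root of order $5$. Put $c=1$ if there is such a point at which $L$ has order $10$, and $c=0$ otherwise.

By positivity, at each canonical point the elements off $H$ are mapped by $L$ to roots of order $1$, $2$ or $10$. Consider a canonical point that contributes in order $10$. Then $L$ has order $10$, and the square of a generator of $\mu_s$ lies in $H$. So $q=2$ and $s=10k$ for some $k$. By Lemma~\ref{six}, applied with $a_4=e=0$, the point is $\frac1s(1,-1,\frac s2)$, or $\frac1s(1,\frac s2+1,-2)$ with $k$ even. Off $H$ its function is $\frac12p(\ep)$ or $p(\ep^2)$ respectively. Now
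\[
\sum_{\ep^k=\zeta'}p(\ep)=k^2p(\zeta')\qquad(\zeta'\ne1).
\]
So in both cases the point adds $kp(\zeta')/20=k\varphi^{\pm2}/20$ to $\gamma(\zeta)$, where $\zeta'$ is a conjugate of $\zeta$.

For a suitable $\zeta$ of order $10$, we therefore have
\[
2\nu=a\varphi^2+b\varphi^{-2}-2c\varphi
\]
with integers $a,b$. Since $\varphi^2=1+\varphi$ and $\varphi^{-2}=2-\varphi$, this gives $a=b+2c$ and $2\nu=3b+2c$. Thus $c\equiv\nu\pmod3$. For $\nu=1$ this forces $c=1$, and for $\nu=2$ it is impossible.
\end{proof}

\end{document}
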